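\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}

\begin{document}

\begin{center}
{\Large Linear Half-Space Problems without a Spectral Gap:\\[2pt]
Optimal Decay and Regime Transitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
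\end{center}

\textbf{Abstract:} {\small We study an abstract stationary kinetic equation on a half-line. The collision operator need not have a closed range or dominate the transport operator, and the interface may reflect particles by any contraction. For indata of finite flux we find the exact number of conditions needed for solvability. For weighted indata the solution decays like $\exp(-cx^{\theta})$, with an exponent $\theta$ that is shown to be optimal. The decay is uniform across the regime transitions once a minimal number of extra conditions is imposed, and the slowly varying modes are identified.

The assumptions are verified, at every Mach number, for the linearized Boltzmann operator with and without angular cutoff and for the linearized Landau operator. With Gaussian weights, $\theta=k/(k+1)$ for the non-cutoff potential $r^{-k}$, and $\theta=1/2$ for the Landau--Coulomb operator.}

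\section{Introduction and motivating examples}\label{S1}

The Knudsen layer at a planar interface is governed by a stationary kinetic equation on a half-line. Let $u$ be the normal velocity of the gas far from the interface. After a shift and a scaling of the velocities, the equilibrium there is $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. For a perturbation $\mu+\sqrt{\mu}f$, linearization gives
\begin{equation}\label{e0}
\left\{\begin{array}{l}
(v_1+u)\,\partial_xf+\cL f=S,\qquad x>0,\ v\in\R^3,\\
f(0,v)=f_b(v)\ \text{ for } v_1+u>0,\qquad f\to0\ \text{ as } x\to\infty .
\end{array}\right.
\end{equation}
This problem is solvable only under some conditions on $f_b$. Their number changes at the regime transitions $u=0$ and $u=\pm\sqrt{5/3}$.

We have three collision operators in mind. Each comes with an exponent $a$ and an energy norm $\|\cdot\|$. We write $\jv=(1+|v|^2)^{1/2}$.

\textbf{(a)} The Boltzmann operator with kernel $\mathcal B=|v-v_*|^\gamma\,\mathsf b(\cos\vartheta)$, where $-3<\gamma\le1$ and $\mathsf b$ is positive and bounded (Grad's cutoff). Here $a=\gamma$ and $\|f\|^2=\int\jv^af^2\,dv$.

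\textbf{(b)} The Boltzmann operator without cutoff: $-3<\gamma\le 1$, and $\sin\vartheta\,\mathsf b(\cos\vartheta)\simeq\vartheta^{-1-2s}$ on $(0,\pi/2]$ with $0<s<1$. Here $a=\gamma+2s$ and
\[
\|f\|^2=\int\jv^a\Big(f(v)^2+\int_{d(v,v')\le1}\frac{(f(v')-f(v))^2}{d(v,v')^{3+2s}}\langle v'\rangle\,dv'\Big)dv,
\]
where $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$.

\textbf{(c)} The Landau operator with $-3\le\gamma\le1$; the Coulomb case is $\gamma=-3$. Here $a=\gamma+2$ and
\[
\|f\|^2=\int\jv^\gamma\big(|\nabla f|^2+|v\wedge\nabla f|^2+\jv^2f^2\big)\,dv.
\]

In each case the kernel of $\cL$ is spanned by $\sqrt\mu$, $v_i\sqrt\mu$ and $|v|^2\sqrt\mu$. If $\Pi$ denotes the $L^2$ projection on the kernel, then
\begin{equation}\label{known}
c\|f-\Pi f\|^2\le(\cL f|f)\le C\|f\|^2 ;
\end{equation}
see \cite{Gr,Guo3,Mo} for (a), \cite{GS} for (b), and \cite{Guo2,Mo} for (c). For $a<0$ there is no spectral gap. For $a<1$ the dissipation does not control the flux $\int|v_1+u|f^2dv$.

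For hard spheres, problem \eqref{e0} was solved in \cite{BCN,CGS}, and later by penalization in \cite{UYY,Go}. Bernhoff \cite{Be} gave an abstract version, which is our starting point. He assumes that $\cL$ is Fredholm and dominates the transport operator, which excludes all three examples when $a<1$. Cutoff potentials were studied in \cite{GP,CLY,WYY}. The most complete results for them are those of Jiang, Luo, Wu and Yang \cite{JLWY}, who treat all of (a) at each fixed Mach number and obtain the decay $\exp(-cx^{2/(3-\gamma)})$. Maxwell's boundary condition is treated in \cite{JLW}. Slowly varying modes near the transitions were analysed for hard spheres in \cite{LY,BG}, and under hard-sphere type assumptions in \cite{Be}.

The present paper goes further in three directions.
\begin{itemize}
\item The count of conditions in \cite[Theorem 1]{Be} is proved without a closed range and without domination, for all contractive reflections and all indata of finite flux. This solves \eqref{e0} in cases (b) and (c), for which we know of no earlier result of this kind.
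\item The optimal decay exponent is determined. In particular, the exponent $2/(3-\gamma)$ of \cite{CLY,JLWY} cannot be improved for Gaussian weights.
\item Uniform decay across the transitions \cite[Theorem 2]{Be} is extended to operators with only subexponential decay, and the number of extra conditions is shown to be minimal. This appears to be new already in case (a) with $\gamma<1$.
\end{itemize}
Our results are linear and of $L^2$ type. We do not obtain the pointwise bounds or the nonlinear results of \cite{JLWY,BG}.

Several ideas are borrowed. The trace argument, and assumption \textbf{H2} behind it, come from the theory of forward-backward equations \cite{BaG,Bea,Cu}; see \cite{GMP} for abstract kinetic equations and \cite{Ka} for injective operators without a gap. The penalization is a variant of that of Li, Lu and Sun \cite{LLS}, which builds on \cite{UYY,Go}. The removal of the source term in Section \ref{S5} follows \cite{Be}. Trading velocity weights for subexponential decay goes back to \cite{Ca,SG}.

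Sections \ref{S2} and \ref{S3} contain the assumptions and the results. A penalized problem is solved in Section \ref{S4}, and the penalization is removed in Section \ref{S5}. Section \ref{S6} deals with the speed of convergence, and Section \ref{S7} with the regime transitions. The Appendix verifies the assumptions for (a)--(c).

\section{Abstract setting}\label{S2}

Let $(\Omega,dv)$ be a $\sigma$-finite measure space, and let $(\cdot|\cdot)$ be the inner product of the real space $L^2(\Omega)$. The transport operator $B$ is multiplication by a real function $b$ with $b\neq0$ a.e. By the spectral theorem, any injective self-adjoint operator on a separable space has this form. The flux space is $\fb=L^2(|b|\,dv)$, with
\[
|f|_B^2=\int|b|f^2\,dv,\qquad [f,g]=\int bfg\,dv .
\]
Let $P_\pm$ be multiplication by the indicator of $\{\pm b>0\}$, and put $\fb_\pm=P_\pm\fb$. The letters $c,C$ denote positive constants that may change from line to line.

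\textbf{H1} The energy space $(\cE,\|\cdot\|)$ is a separable Hilbert space of measurable functions, in which convergence implies a.e.\ convergence of a subsequence. The space $\cV=\cE\cap\fb$ is dense in $\cE$ and in $\fb$. The operator $\cL:\cE\to\cE'$ is bounded and symmetric, its kernel $\cN$ has finite dimension, and
\[
\langle\cL f,f\rangle\ge c\operatorname{dist}_\cE(f,\cN)^2 .
\]

We write $\cQ(f,g)=\langle\cL f,g\rangle$ and $\cQ(f)=\cQ(f,f)$. No inclusion of $\cE$ in $L^2$ or in $\fb$ is assumed.

\textbf{H2} There is a linear map $W:\cV\to\cV$, bounded both for $\|\cdot\|$ and for $|\cdot|_B$, such that
\[
[Wf,g]=[f,Wg],\qquad [Wf,f]\ge c|f|_B^2 .
\]

Let $\cD$ be the set of $\chi\in\cV$ for which $f\mapsto[\chi,f]$ extends from $\cV$ to an element of $\cE'$. This element is denoted by $B\chi$.

\textbf{H3} $\cN\subset\cD$. Moreover, if $\psi\in\cN$, $[\psi,\cN]=0$ and $\cL\varphi=B\psi$, then $\varphi\in\cD$.

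\textbf{H4} $R:\fb_-\to\fb_+$ is linear, with $|Rg|_B\le|g|_B$. We put $\tR=P_+-RP_-$.

Let $\cX=L^2(\R_+;\cE)$ and $\cX'=L^2(\R_+;\cE')$. For $f\in\cX$ and $g\in\cX'$ we write $Bf'=g$ if
\[
\frac{d}{dx}\langle B\chi,f\rangle=\langle g,\chi\rangle\quad\text{in distributions, for all }\chi\in\cD .
\]
Let $\cW$ be the Hilbert space of those $f\in\cX$ for which $Bf'\in\cX'$. By Lemma \ref{L1} below, such functions are continuous with values in $\fb$ and tend to zero at infinity. A \emph{solution} of the half-space problem is a function $f\in\cW$ with
\begin{equation}\label{P}
Bf'+\cL f=S,\qquad \tR f(0)=f_b .
\end{equation}

Decay rates require a weight.

\textbf{H5} There are a number $\kappa\ge0$ and a measurable function $w:\Omega\to[1,\infty)$ with the following properties. For $n\geq1$ and $w_n=\min(w,n)$, multiplication by $w_n^{\pm1}$ is bounded on $\cE$. With constants independent of $n$ and of $\rho\ge1$,
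\begin{gather}
|\cQ(w_n^{-1}f,w_ng)|\le C\|f\|\|g\|,\quad
\cQ(w_n^{-1}f,w_nf)\ge c\|f\|^2-C\|w_n^{-1}f\|^2,\label{w1}\\
|w_nRg|_B\le|w_ng|_B+C|g|_B,\label{w2}\\
|f|_B^2\le C\big(\rho^\kappa\|f\|^2+e^{-\rho}\|wf\|^2\big)\quad\text{whenever } f,\,wf\in\cE.\label{w3}
\end{gather}

\begin{remark}\label{R1}
In the hard-sphere type examples of \cite{Be}, including mixtures and polyatomic gases, $\cE=L^2(\nu\,dv)$ with $\nu\ge c(1+|b|)$. Then $\cD=\cV=\cE$. Assumptions \textbf{H2}, \textbf{H3}, \textbf{H5}, and \textbf{H6} below, hold with $W=\operatorname{sgn}b$, $w=1$ and $\kappa=0$. The boundary operators of \cite{Be} satisfy \textbf{H4}.
\end{remark}

\begin{remark}
Assumption \textbf{H2} does not appear in \cite{Be}. Without some such assumption boundary values need not exist, even under the hypotheses made there.

On $\bigoplus_{N\ge1}\R^2$, let $B(y,z)=(z,y)$ and $\cL(y,z)=(y,N^2z)$ in the $N$th summand. Impose $z(0)=0$, which is an isometric reflection, and take $S=(N^{-1/2}e^{-Nx},0)$. Then $\cL\ge1=|B|$, and $e^{x/2}S$ is square integrable. However,
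\[
(y-Nz)'=N(y-Nz)-N^{1/2}e^{-Nx},
\]
so a square integrable solution must have $y(0)=\frac12N^{-1/2}$. This sequence is not square summable.
\end{remark}

\section{Main results}\label{S3}

Let $(k^+,k^-,l)$ be the signature of $[\cdot,\cdot]$ on $\cN$. Choose a basis of $\cN$ consisting of $\phi_1,\dots,\phi_{k^++k^-}$ and $\psi_1,\dots,\psi_l$, with
\[
[\phi_i,\phi_j]=\varsigma_i\delta_{ij},\qquad[\psi_r,\cN]=0,
\]
where $\varsigma_i=1$ for $i\le k^+$ and $\varsigma_i=-1$ otherwise. Put $\cZ_+=\operatorname{span}\{\phi_i:i\le k^+\}$ and $\cZ_0=\operatorname{span}\{\psi_r\}$.

By \textbf{H1} and \textbf{H3} there are $\varphi_r\in\cD$ with $\cL\varphi_r=B\psi_r$. The matrix $[\psi_r,\varphi_s]=\cQ(\varphi_r,\varphi_s)$ is positive definite, since $B$ is injective. We choose the $\psi_r$ so that it is the identity. Next we subtract from $\varphi_r$ a combination of the $\phi_i$, and then $\frac12\sum_s[\varphi_r,\varphi_s]\psi_s$, to obtain
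\begin{equation}\label{basis}
[\psi_r,\varphi_s]=\delta_{rs},\qquad[\varphi_r,\phi_i]=[\varphi_r,\varphi_s]=0 .
\end{equation}

By \emph{data} we mean a pair $(f_b,S)$ with $f_b\in\fb_+$, $(1+x)S\in\cX'$, and $\langle S(x),\cN\rangle=0$ for a.e.\ $x$.

\begin{theorem}\label{T1}
Assume \textbf{H1}--\textbf{H4}. There is a linear map $\cC$ from the data to $\R^{k^++l}$, with $\cC(\cdot,0)$ onto, such that \eqref{P} has a solution if and only if $\cC(f_b,S)=0$. The solution is unique. Both $|\cC(f_b,S)|$ and $\|f\|_\cX+\sup_x|f(x)|_B$ are bounded by
\[
C\big(|f_b|_B+\|(1+x)S\|_{\cX'}\big),
\]
with $C$ independent of $R$.
\end{theorem}

\begin{corollary}[Milne problem]\label{C1}
The following are equivalent.
\begin{itemize}
\item[(i)] For all data there is exactly one $f_\infty\in\cZ_+\oplus\cZ_0$ such that \eqref{P} is satisfied by a function in $f_\infty+\cW$.
\item[(ii)] $\cZ_0\cap\ker\tR=\{0\}$.
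\end{itemize}
\end{corollary}

Condition (ii) holds whenever $\|R\|<1$. Under \textbf{H5}, fix $\sigma>0$ and put
\[
\theta=\frac1{1+\kappa},\qquad
D=|wf_b|_B+\sup_n\|w_nS\|_{\cX'}+\|e^{\sigma x^\theta}S\|_{\cX'} .
\]

\begin{theorem}\label{T2}
Assume \textbf{H1}--\textbf{H5}.

(i) Every solution whose data have $D<\infty$ satisfies
\begin{equation}\label{decay}
\|e^{cx^\theta}f\|_\cX+\sup_{x\ge0}e^{cx^\theta}|w^{1/2}f(x)|_B\le CD .
\end{equation}

(ii) Suppose that for every large $N$ there is a subspace of $\cV\cap\fb_+$, of dimension $k^++l+1$, on which
\begin{equation}\label{bump}
\|\chi\|^2\le CN^{-\kappa}|\chi|_B^2,\qquad|w\chi|_B\le e^{CN}|\chi|_B .
\end{equation}
Then $\theta$ is optimal: for every large $x$ there is a solution with $S=0$, $|wf_b|_B\le1$ and $|f(x)|_B\ge e^{-Cx^\theta}$.
\end{theorem}

Regime transitions concern the family $B+\ep$, where $\ep=u-u_0$ in the examples. The numbers $k^+,l$ and the functions $\phi_i,\psi_r,\varphi_r$ continue to refer to $\ep=0$.

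\textbf{H6} Assumption \textbf{H3} holds for $B$. For small $|\ep|$, assumptions \textbf{H1}, \textbf{H2}, \textbf{H4} and \textbf{H5} hold for $B+\ep$, with the same $\cE$, $\cL$, $\kappa$ and constants. The objects $W,R,w$ may depend on $\ep$. If $g$ is one of $\phi_i,\psi_r,\varphi_r$, then, uniformly in $\ep$,
\[
\int(1+|b|)\,w\,|gf|\,dv\le C\|f\|\quad(f\in\cE),\qquad\int(1+|b|)\,w^2g^2\,dv\le C .
\]

After an orthogonal change of the $\psi_r$ and $\varphi_r$ we may assume that
\[
(\psi_r|\psi_s)=\tau_r\delta_{rs},\qquad \tau_r>0.
\]
Let $\mathbb D_\ep$ be the space of data for $B+\ep$ with $D<\infty$, normed by $D$. Let $\mathbb A_\ep$ be the subspace of data for which a solution exists.

\begin{theorem}\label{T3}
Assume \textbf{H6}. There are $\delta,c,C>0$ such that the following holds for $|\ep|\le\delta$.

(i) There is a subspace $\mathbb F_\ep\subset\mathbb A_\ep$ on which \eqref{decay} holds with the constants $c,C$. It is defined in $\mathbb D_\ep$ by $k^++l$ bounded linear conditions, which are independent as conditions on $f_b$. For $\ep\ge0$ we have $\mathbb F_\ep=\mathbb A_\ep$.

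(ii) For $\ep<0$, every solution with $S=0$ satisfies
\[
\Big\|f-\sum_{r=1}^l\big((b+\ep)f(0)\big|\varphi_r\big)\,e^{-|\ep|\tau_rx}\,\psi_r\Big\|_\cX\le C|f(0)|_{B+\ep}.
\]

(iii) Fewer conditions do not suffice. For $\ep<0$, every subspace of $\mathbb A_\ep$ with codimension less than $k^++l$ in $\mathbb D_\ep$ contains nonzero data for which $\|f\|_\cX\ge c|\ep|^{-1/2}D$.
\end{theorem}

In the examples $b=v_1+u$, and we use the weights
\[
w=\exp\big(q(1+|v+ue_1|^2)^{\beta/2}\big),\qquad0<\beta\le2 .
\]
Let $R_0$ be the reflection in the plane $v_1+u=0$. Let $R_1$ be any contraction with $|wR_1g|_B\le C|g|_B$, locally uniformly in $u$.

\begin{theorem}\label{T4}
Let $\cL$ be one of the operators (a), (b), (c), and let $\cE$ be the space of functions with finite energy norm. Then \textbf{H1}--\textbf{H3} hold for every $u\in\R$.

If $q>0$ is small and $R=\alpha R_0+(1-\alpha)R_1$ with $0\le\alpha\le1$, then \textbf{H4}--\textbf{H6} and \eqref{bump} hold as well, with $\kappa=\max(1-a,0)/\beta$. Hence Theorems \ref{T1}--\ref{T3} apply, and the optimal exponent is
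\[
\theta=\frac{\beta}{\beta+\max(1-a,0)} .
\]
\end{theorem}

These boundary operators include complete absorption and, for $u=0$, Maxwell's condition with any accommodation coefficient. The flux form on $\cN$ has the eigenvalues $u\pm\sqrt{5/3}$ and the triple eigenvalue $u$ \cite{CGS}. The number of conditions is therefore as follows, with $u_+=\sqrt{5/3}$.
\[
\begin{array}{|c|c|c|c|c|}\hline
u&(-\infty,-u_+)&[-u_+,0)&[0,u_+)&[u_+,\infty)\\\hline
k^++l&0&1&4&5\\\hline
\end{array}
\]
For $\beta=2$ and $a\le1$ we get $\theta=2/(3-a)$. The potential $r^{-k}$ with $k>1$ has $a=1-2/k$, so $\theta=k/(k+1)$. The Landau--Coulomb operator has $a=-1$, so $\theta=1/2$.

\section{The penalized problem}\label{S4}

We begin with traces. The constants in this section depend on $B$ only through those in \textbf{H2}.

\begin{lemma}\label{L1}
The space $\cD$ is dense in $\cV$. Every $f\in\cW$ has a representative in $C([0,\infty);\fb)$, and
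\begin{equation}\label{trace}
|f(x)|_B^2\le C\|f\|_{L^2(x,\infty;\cE)}\|Bf'\|_{L^2(x,\infty;\cE')} .
\end{equation}
For $f,g\in\cW$ and $\chi\in\cV$,
\begin{equation}\label{green}
\frac d{dx}[f,g]=\langle Bf',g\rangle+\langle Bg',f\rangle,\qquad
\frac d{dx}[f,\chi]=\langle Bf',\chi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Give $\cV$ the Hilbert norm $(\|f\|^2+|f|_B^2)^{1/2}$, and complexify. The forms $\mathfrak a_\pm(f,g)=[f,g]\pm i(f|g)_\cE$ are bounded on $\cV$ and adjoint to each other. They satisfy
\[
|\mathfrak a_\pm(f,f)|\ge\|f\|^2,\qquad|\mathfrak a_\pm(f,Wf)|\ge c|f|_B^2-C\|f\|^2 .
\]
Hence they induce isomorphisms $\cV\to\cV'$. The preimage of the dense subspace $\cE'\subset\cV'$ is $\cD$, so $\cD$ is dense in $\cV$.

Define $T$ on $\cD$ by $(T\chi|f)_\cE=\langle B\chi,f\rangle$. It is symmetric in $\cE$ and $T\pm i$ are onto, so it is self-adjoint. Also $\|\chi\|_\cV\le C\|(T+i)\chi\|$. Finally, $T$ is injective, because $\cV$ is dense in $\fb$.

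Let $E_k$ be the spectral projection of $T$ for the set $\{1/k\le|t|\le k\}$. Take $f\in\cW$, let $h\in\cX$ be the Riesz representative of $Bf'$, and put $f_k=E_kf$. Then $(Tf_k)'=E_kh$. Thus $f_k\in H^1(\R_+;E_k\cE)\subset H^1(\R_+;\cV)$, and $f_k\to f$ in $\cW$.

Functions in $H^1(\R_+;E_k\cE)$ clearly satisfy \eqref{green}. They satisfy \eqref{trace} because
\[
c|f_k(x)|_B^2\le[Wf_k(x),f_k(x)]=-2\int_x^\infty\langle Bf_k',Wf_k\rangle\,dy .
\]
Applied to $f_k-f_j$, this shows that $f_k$ converges in $\fb$, uniformly in $x$. By \textbf{H1} the limit equals $f$ for a.e.\ $x$. Both \eqref{trace} and \eqref{green} pass to the limit.
\end{proof}

We shall use repeatedly that, for $g\in\fb$ and $r\ge0$,
\begin{equation}\label{bdry}
|P_+g|_B\le|P_-g|_B+r\quad\Longrightarrow\quad[g,g]\le2r|g|_B .
\end{equation}

Define the penalized operator by
\[
Af=\cL f+\sum_i\langle B\phi_i,f\rangle B\phi_i+\sum_r\langle B\varphi_r,f\rangle B\varphi_r .
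\]
It is bounded and symmetric. The functionals $B\phi_i$ and $B\varphi_r$ separate the points of $\cN$, so \textbf{H1} gives
\begin{equation}\label{coer}
c\|f\|^2\le\langle Af,f\rangle=\cQ(f)+\sum_i\langle B\phi_i,f\rangle^2+\sum_r\langle B\varphi_r,f\rangle^2 .
\end{equation}

\begin{proposition}\label{P1}
For all $S\in\cX'$ and $f_b\in\fb_+$, the problem
\begin{equation}\label{PP}
Bg'+Ag=S,\qquad\tR g(0)=f_b
\end{equation}
has a unique solution $g\in\cW$. It satisfies $\|g\|_\cW\le C(|f_b|_B+\|S\|_{\cX'})$, with $C$ independent of $R$.
\end{proposition}

\begin{proof}
For a solution, \eqref{green}, \eqref{bdry} and \eqref{coer} give
\[
c\|g\|_\cX^2\le\|S\|_{\cX'}\|g\|_\cX+|f_b|_B|g(0)|_B .
\]
By \eqref{trace} and the equation, $|g(0)|_B\le C(\|g\|_\cX+\|S\|_{\cX'})$. The estimate follows. It is uniform for the operators $tR$, $0\le t\le1$, so by the method of continuity it suffices to prove existence for $R=0$.

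The map $g\mapsto(Bg'+Ag,P_+g(0))$ has a closed range. Suppose that $(h,h_b)\in\cX\times\fb_+$ annihilates it:
\[
\int_0^\infty\langle Bg'+Ag,h\rangle\,dx+[g(0),h_b]=0\quad\text{for all }g\in\cW .
\]
Taking $g=\zeta(x)\chi$, with $\zeta\in C_c^\infty(0,\infty)$ and $\chi\in\cD$, shows that $Bh'=Ah$. Thus $h\in\cW$. Now \eqref{green} gives $[g(0),h_b-h(0)]=0$ for all $g\in\cW$. Since $\cD$ is dense in $\fb$, we get $h(0)=h_b$. Then $2\int\langle Ah,h\rangle\,dx=-|h_b|_B^2$, so $h=0$ and $h_b=0$.
\end{proof}

\section{Removing the penalization}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Put
\[
f_1=-\sum_r\psi_r\int_x^\infty\langle S,\varphi_r\rangle\,dy .
\]
Hardy's inequality
\begin{equation}\label{hardy}
\Big\|\int_x^\infty h(y)\,dy\Big\|_{L^2(\R_+)}\le2\|xh\|_{L^2(\R_+)}
\end{equation}
gives $\|f_1\|_\cW\le C\|(1+x)S\|_{\cX'}$. Subtracting $f_1$ from the unknown replaces $f_b$ by $f_b-\tR f_1(0)$, and $S$ by $S-\sum_r\langle S,\varphi_r\rangle B\psi_r$. By \eqref{basis} we may therefore assume that $S$ annihilates the $\varphi_r$ as well as $\cN$.

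Let $g$ solve \eqref{PP}, and consider the fluxes
\[
j_i=[g,\phi_i],\qquad p_r=[g,\psi_r],\qquad m_r=[g,\varphi_r].
\]
By \eqref{green} and \eqref{basis},
\[
j_i'=-\varsigma_ij_i,\qquad p_r'=-m_r,\qquad m_r'=-p_r .
\]
All these functions tend to zero at infinity. Hence $j_i=0$ for $i>k^+$, while $j_i=e^{-x}j_i(0)$ for $i\le k^+$ and $m_r=e^{-x}m_r(0)$. Define
\[
\cC(f_b,S)=\big(j_1(0),\dots,j_{k^+}(0),m_1(0),\dots,m_l(0)\big).
\]
If $\cC(f_b,S)=0$, then $Ag=\cL g$, and $g$ solves \eqref{P}.

Conversely, let $f$ solve \eqref{P}. Its fluxes satisfy $j_i'=p_r'=0$ and $m_r'=-p_r$, so they all vanish. Thus $f$ solves \eqref{PP}. It follows that $f=g$ and $\cC(f_b,S)=0$. The bounds follow from Proposition \ref{P1} and \eqref{trace}.

Finally, \eqref{basis} gives $A\phi_i=B\phi_i$ for $i\le k^+$, and $A(\psi_r+\varphi_r)=B(\psi_r+\varphi_r)$. So $e^{-x}\phi_i$ and $e^{-x}(\psi_r+\varphi_r)$ solve the homogeneous penalized equation. Therefore $\cC(\cdot,0)$ maps $\tR\phi_i$ and $\tR(\psi_r+\varphi_r)$ to the standard basis of $\R^{k^++l}$.
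\end{proof}

When $S=0$, all the fluxes of a solution vanish. Then \eqref{green}, \eqref{coer} and \eqref{trace} give
\begin{equation}\label{I}
[f(x),f(x)]=2\int_x^\infty\cQ(f)\,dy\ge c|f(x)|_B^2 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{C1}]
The condition on $f_\infty$ is $\cC(f_b-\tR f_\infty,S)=0$. By counting dimensions, it suffices to show that the kernel of $\chi\mapsto\cC(\tR\chi,0)$ on $\cZ_+\oplus\cZ_0$ is $\cZ_0\cap\ker\tR$.

Let $\chi$ be in this kernel, and let $f$ be the solution with data $(\tR\chi,0)$. Then $\tR(f(0)-\chi)=0$ and $[f(0),\chi]=0$. By \eqref{bdry},
\[
[f(0),f(0)]+[\chi,\chi]\le0 .
\]
Now \eqref{I} yields $\chi\in\cZ_0$ and $f(0)=0$, so $\tR\chi=0$. The other inclusion is clear.
\end{proof}

\section{Speed of convergence}\label{S6}

The constants in Lemmas \ref{L2} and \ref{L3} depend only on those in \textbf{H1}, \textbf{H2} and \textbf{H5}, on $\kappa$ and $\sigma$, and on $C_0$ below.

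\begin{lemma}\label{L2}
If $f\in\cW$ satisfies \eqref{P} with an arbitrary $S\in\cX'$, then
\[
\|wf\|_\cX+\sup_x|wf(x)|_B\le C\big(\|f\|_\cX+|wf_b|_B+\sup_n\|w_nS\|_{\cX'}\big).
\]
\end{lemma}

\begin{proof}
Let $M$ be the bracket on the right, and put $g=w_nf$. By the second formula in \eqref{green}, $g\in\cW$ and
\[
Bg'+w_n\cL w_n^{-1}g=w_nS .
\]
Hence \eqref{w1} and \eqref{trace} give $\sup_x|g(x)|_B\le C(\|g\|_\cX+M)$. The case $n=1$ shows that $|f(0)|_B\le CM$. By \eqref{w2}, it follows that $|P_+g(0)|_B\le|P_-g(0)|_B+CM$.

Using \eqref{green}, \eqref{bdry} and \eqref{w1}, we get
\[
c\|g\|_\cX^2\le C\|f\|_\cX^2+M\|g\|_\cX+CM|g(0)|_B .
\]
Thus $\|g\|_\cX+\sup_x|g(x)|_B\le CM$, uniformly in $n$. By Mazur's lemma and \textbf{H1}, every weak limit point of $w_nf$ in $\cX$ equals $wf$. Letting $n\to\infty$ proves the lemma.
\end{proof}

Let $\eta>0$. Call a Lipschitz function $\omega$ on $[0,\infty)$ \emph{admissible} if
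\[
\omega(0)=0,\qquad0\le\omega'\le\eta(1+2\omega)^{-\kappa}.
\]
The largest admissible function is
\[
\omega_0(x)=\tfrac12\big((1+2(1+\kappa)\eta x)^\theta-1\big).
\]
We take $\eta$ so small that $2\omega_0\le\sigma x^\theta$. Then $\|(1+x)e^\omega S\|_{\cX'}\le CD$ for every admissible $\omega$, with $C$ independent of $\eta$.

\begin{lemma}\label{L3}
Let $f$ be a solution with $D<\infty$, and let $\omega$ be admissible. Assume that $\omega$ is bounded or that $\kappa=0$. Assume also that $Y=\|e^\omega f\|_\cX$ is finite and satisfies
\begin{equation}\label{macro}
Y^2\le C_0\Big(\int_0^\infty e^{2\omega}\cQ(f)\,dx+\|xe^\omega S\|_{\cX'}^2\Big).
\end{equation}
If $\eta$ is small enough, then $Y\le CD$.
\end{lemma}

\begin{proof}
The quantity $e^{\omega}|f|_B$ tends to zero along a sequence $x\to\infty$. For bounded $\omega$ this follows from \eqref{trace}. For $\kappa=0$, letting $\rho\to\infty$ in \eqref{w3} gives $e^\omega|f|_B\le Ce^\omega\|f\|\in L^2(\R_+)$. Hence \eqref{green} yields
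\[
\int_0^\infty e^{2\omega}\cQ(f)\,dx=\tfrac12[f(0),f(0)]+\int_0^\infty e^{2\omega}\big(\omega'[f,f]+\langle S,f\rangle\big)\,dx .
\]
By \eqref{w3} with $\rho=1+2\omega(x)$,
\[
\omega'e^{2\omega}|f|_B^2\le C\eta\big(e^{2\omega}\|f\|^2+\|wf\|^2\big).
\]
Lemma \ref{L2} gives $\|wf\|_\cX+|f(0)|_B\le C(Y+D)$. With \eqref{bdry} and \eqref{macro} we obtain
\[
Y^2\le C\eta(Y+D)^2+CD(Y+D),
\]
where $C$ does not depend on $\eta$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) We have $[f,\cN]=0$ and $[f(x),\varphi_r]=-\int_x^\infty\langle S,\varphi_r\rangle\,dy$. Since $\omega$ is nondecreasing, \eqref{coer} and \eqref{hardy} give \eqref{macro} for every bounded admissible $\omega$. Apply Lemma \ref{L3} to $\min(\omega_0,N)$ and let $N\to\infty$. This gives $\|e^{cx^\theta}f\|_\cX\le CD$.

By \eqref{trace} and the equation, $|f(x)|_B\le Ce^{-cx^\theta}D$. By Lemma \ref{L2}, $|wf(x)|_B\le CD$. Since $|w^{1/2}f|_B^2\le|f|_B|wf|_B$, we obtain \eqref{decay} with a smaller $c$.

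(ii) Apply Theorem \ref{T1} with $R=0$. The given subspace contains a function $\chi$, with $|\chi|_B=1$, for which there is a solution with $S=0$ and $P_+f(0)=\chi$. Moreover $\|f\|_\cX\le C$. By \eqref{green} and \eqref{bump},
\[
\big|[f(x),\chi]-1\big|=\Big|\int_0^x\cQ(f,\chi)\,dy\Big|\le C(xN^{-\kappa})^{1/2}.
\]
So $|f(x_N)|_B\ge1/2$ at $x_N=c_1N^\kappa$, if $c_1\le1$ is small. By \eqref{I}, the function $I(x)=[f(x),f(x)]$ satisfies $I(x_N)\ge c_2>0$. Also $I(0)\le1$.

We claim that $I$ is logarithmically convex. The approximation in Lemma \ref{L1} and the symmetry of $\cQ$ give
\[
\frac d{dy}[f(x_1+y),f(x_2-y)]=0\qquad(0<y<x_2).
\]
So $[f(x_1),f(x_2)]$ depends only on $x_1+x_2$. By \eqref{green} and the Cauchy--Schwarz inequality,
\[
I\Big(\frac{x_1+x_2}2\Big)=2\int_0^\infty\cQ\big(f(x_1+y),f(x_2+y)\big)\,dy\le I(x_1)^{1/2}I(x_2)^{1/2}.
\]
As $I$ is continuous, the claim follows. Consequently $I(x)\ge c_2^{x/x_N}$ for $x\ge x_N$. Choosing $N=x^\theta$ gives $|f(x)|_B^2\ge I(x)\ge e^{-CN}$.

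For the given $R$, the same $f$ solves \eqref{P} with $f_b=\tR f(0)$. Lemma \ref{L2} with $R=0$, together with \eqref{w2} and \eqref{bump}, gives $|wf_b|_B\le e^{CN}$. It remains to divide $f$ by this bound.
\end{proof}

\section{Evaporation and condensation: regime transitions}\label{S7}

We now prove Theorem \ref{T3}. In this section $[\cdot,\cdot]$, $|\cdot|_B$ and $P_\pm$ refer to $B+\ep$, and $\lambda=|\ep|$ is small. All constants are independent of $\ep$.

On $\cN$ we have $[\cdot,\cdot]=[\cdot,\cdot]_0+\ep(\cdot|\cdot)$, where $[\cdot,\cdot]_0$ is the form for $\ep=0$. For small $\ep\ne0$ this form is nondegenerate, so \textbf{H3} holds for $B+\ep$. It has $k^++l$ positive squares if $\ep>0$, and $k^+$ if $\ep<0$. The functions $f_b$ with $wf_b\in\fb_+$ are dense in $\fb_+$. By Theorem \ref{T1}, the space $\mathbb A_\ep$ is therefore defined by $k^++l$ conditions for $\ep\ge0$, and by $k^+$ conditions for $\ep<0$. These conditions are independent as conditions on $f_b$.

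\paragraph{The slow variables.}
For a solution $f$, put
\[
m_r=[f,\varphi_r],\qquad f^\sharp=f-\sum_rm_r\psi_r .
\]
Conservation gives $[f,\cN]=0$. By \textbf{H6}, inequality \eqref{coer} remains true with $B+\ep$ in place of $B$. By \eqref{basis}, the functionals $(B+\ep)\phi_i$ and $(B+\ep)\varphi_r$ take values $O(\lambda|m|)$ on $f^\sharp$. Hence
\begin{equation}\label{sharp}
\|f^\sharp\|\le C\big(\cQ(f)^{1/2}+\lambda|m|\big).
\end{equation}
Moreover, $\cQ(f,\varphi_r)=\langle B\psi_r,f\rangle=-\ep(f|\psi_r)$, because $[f,\psi_r]=0$. Thus
\begin{equation}\label{ode}
m_r'=\ep\tau_rm_r+\ep h_r+s_r,\qquad h_r=(f^\sharp|\psi_r),\quad s_r=\langle S,\varphi_r\rangle .
\end{equation}
If $l>0$, write $\tau_-=\min_r\tau_r$ and $\tau_+=\max_r\tau_r$.

\begin{lemma}\label{L4}
Let $f$ be a solution, and let $\omega$ be admissible with $e^\omega f\in\cX$. If $\ep<0$ and $l>0$, assume also that there is $x_*\in[1/\lambda,\infty]$ such that
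\begin{equation}\label{jump}
\omega'\ge2\tau_+\lambda\ \text{ on }(0,x_*),\qquad\omega'\le\tau_-\lambda/2\ \text{ on }(x_*,\infty),
\end{equation}
and that $m(x_*)=0$ if $x_*<\infty$. Then \eqref{macro} holds, with $C_0$ independent of $\ep$, $\eta$, $\omega$ and $x_*$.
\end{lemma}

\begin{proof}
We claim that, with norms in $L^2(\R_+)$,
\begin{equation}\label{mest}
\|e^\omega m\|_{L^2}\le C\big(\|e^\omega h\|_{L^2}+\|xe^\omega s\|_{L^2}\big).
\end{equation}
This suffices. Indeed, $|h|\le C\|f^\sharp\|$ by \textbf{H6}, so for small $\lambda$ the inequalities \eqref{sharp} and \eqref{mest} imply \eqref{macro}.

If $\ep\ge0$, put $x_*=\infty$. In all cases \eqref{ode} gives
\[
e^{\omega(x)}m_r(x)=\int_{x_*}^x k(x,y)\,e^{\omega(y)}(\ep h_r+s_r)(y)\,dy,
\]
where $k(x,y)=e^{\ep\tau_r(x-y)+\omega(x)-\omega(y)}$. When $x_*=\infty$, the boundary term vanishes along a sequence, since $e^\omega m\in L^2$.

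On the range of integration we have $k(x,y)\le e^{-\tau_-\lambda|x-y|/2}$. For $\ep\ge0$ this holds because $\omega$ is nondecreasing, and for $\ep<0$ it follows from \eqref{jump}. Young's inequality now bounds the contribution of $\ep h_r$. The contribution of $s_r$ is bounded on $(0,x_*)$ by \eqref{hardy}. On $(x_*,\infty)$ it is bounded by Young's inequality and $1/\lambda\le x_*\le y$. This proves \eqref{mest}.
\end{proof}

Fix $\eta$ as Lemma \ref{L3} requires for this $C_0$. As in the proof of Theorem \ref{T2}, a bound $\|e^{c\omega_0}f\|_\cX\le CD$ implies \eqref{decay}.

If $\ep\ge0$ or $l=0$, Lemmas \ref{L3} and \ref{L4} with $\omega=\min(\omega_0,N)$, $N\to\infty$, give this bound on all of $\mathbb A_\ep$. When $l=0$, parts (ii) and (iii) follow from \eqref{sharp} and from the count of conditions above. From now on $\ep<0$ and $l>0$.

\paragraph{The extra conditions.}
Suppose first that $\kappa>0$. Then $e^{-\lambda\tau_rx}$ is eventually smaller than $e^{-cx^\theta}$, so the slow modes cannot be recognized from their behaviour at infinity. We impose the extra conditions at the point where the two rates meet.

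Define $x_*$ by $\omega_0'(x_*)=2\tau_+\lambda$. The function $\omega_0'$ decreases and is comparable to $x^{\theta-1}$ at infinity. Hence $x_*\ge1/\lambda$ for small $\lambda$. Let
\[
\mathbb F_\ep=\{(f_b,S)\in\mathbb A_\ep:\ m(x_*)=0\}.
\]
This subspace is closed and has codimension at most $l$ in $\mathbb A_\ep$.

Define $\omega$ by $\omega(0)=0$, $\omega'=\omega_0'$ on $(0,x_*)$, and $\omega'=\frac{\tau_-}{4\tau_+}\omega_0'$ on $(x_*,\infty)$. It is admissible and satisfies \eqref{jump}. The same is true of $\min(\omega,N)$ for $N\ge\omega(x_*)$. Since $\omega\ge c\omega_0$, Lemmas \ref{L3} and \ref{L4} give \eqref{decay} on $\mathbb F_\ep$.

Suppose next that $\kappa=0$, and let $2\tau_+\lambda\le\eta$. Let $\mathbb F_\ep$ consist of the data in $\mathbb A_\ep$ for which $e^{\eta x}f\in\cX$. The two lemmas, with $\omega=\eta x$ and $x_*=\infty$, give $\|e^{\eta x}f\|_\cX\le CD$ on $\mathbb F_\ep$. By Fatou's lemma $\mathbb F_\ep$ is closed.

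To bound its codimension, take any subspace of $\mathbb A_\ep$ of dimension $l+1$. For each finite $x_*\ge1/\lambda$ it contains data with $D=1$ and $m(x_*)=0$. For these, the two lemmas give $\|e^{\eta\min(x,x_*)}f\|_\cX\le C$. A limit point of these data as $x_*\to\infty$ is a nonzero element of $\mathbb F_\ep$. So the codimension is again at most $l$.

\paragraph{The slow modes.}
Let $S=0$, and put $f^{\rm sl}=\sum_rm_r(0)e^{-\lambda\tau_rx}\psi_r$. Then $\|f^{\rm sl}\|_\cX\simeq\lambda^{-1/2}|m(0)|$. Integrating \eqref{ode} from $0$ and using Young's inequality gives
\[
\|f-f^{\rm sl}\|_\cX\le C\|f^\sharp\|_\cX,\qquad
\|m\|_{L^2}\le C\lambda^{-1/2}|m(0)|+C\|f^\sharp\|_\cX .
\]
Together with \eqref{sharp}, this yields
\begin{equation}\label{slow}
\|f-f^{\rm sl}\|_\cX^2\le C\int_0^\infty\cQ(f)\,dx+C\lambda|m(0)|^2 .
\end{equation}
Since $2\int\cQ(f)\,dx=[f(0),f(0)]$ and $|m(0)|\le C|f(0)|_B$, part (ii) follows.

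We next show that $l$ independent slow modes do occur. Theorem \ref{T1} with $R=0$ imposes only $k^+$ conditions. So $\cZ_+\oplus\cZ_0$ has a subspace of dimension $l$ with the following property: for each $\chi$ in it, there is a solution with $S=0$ and $P_+f(0)=P_+\chi$.

Write $\chi=\phi+\sum_r\xi_r\psi_r$ with $\phi\in\cZ_+$. We have $f(0)-\chi\in\fb_-$ and $[f(0),\chi]=0$. Expanding $[f(0)-\chi,f(0)-\chi]$ therefore gives
\[
|f(0)-\chi|_B^2+2\int_0^\infty\cQ(f)\,dx+[\phi,\phi]_0=\lambda(\chi|\chi).
\]
It follows that $\|\chi\|\simeq|\xi|$, and that the left side is at most $C\lambda|\xi|^2$. Hence $m(0)=\xi+O(\lambda^{1/2}|\xi|)$. By \eqref{slow},
\[
\|f-f^{\rm sl}\|_\cX\le C\lambda^{1/2}|\xi|,\qquad\|f\|_\cX\ge c\lambda^{-1/2}|\xi| .
\]

The difference $f-f^{\rm sl}$ solves the equation with the source
\[
\lambda\sum_r\tau_rm_r(0)e^{-\lambda\tau_rx}(B+\ep)\psi_r .
\]
Apply Lemma \ref{L2} to it, with $R=0$. By \textbf{H6} we get $|wf(0)|_B\le C|\xi|$. Then \eqref{w2} gives $|w\tR f(0)|_B\le C|\xi|$.

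By uniqueness, $\chi\mapsto(\tR f(0),0)$ is injective. Its range is a subspace $\mathbb S\subset\mathbb A_\ep$ of dimension $l$, on which
\[
\|f\|_\cX\ge c\lambda^{-1/2}D .
\]
For small $\lambda$ this contradicts \eqref{decay} unless $D=0$, so $\mathbb S\cap\mathbb F_\ep=\{0\}$. Therefore $\mathbb A_\ep=\mathbb F_\ep\oplus\mathbb S$. As the elements of $\mathbb S$ have $S=0$, this proves (i).

A subspace as in (iii) has codimension less than $l$ in $\mathbb A_\ep$, so it contains a nonzero element of $\mathbb S$. This proves (iii). \qed

\section{Appendix: the Boltzmann and Landau operators}\label{A}

We prove Theorem \ref{T4}. Write $t=v_1+u$ and $v_\perp=(v_2,v_3)$. All estimates are uniform for $u$ in bounded sets.

\paragraph{The energy spaces.}
In case (b), $d$ is the Euclidean distance on the paraboloid $\{(v,|v|^2/2)\}$, and $\jv\,dv$ is its surface measure. For any fixed $r_0$,
\begin{equation}\label{ball}
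\int_{d(v,v')\le r}\langle v'\rangle\,dv'\simeq r^3\qquad(0<r\le r_0),
\end{equation}
and $\jv\simeq\langle v'\rangle$ when $d(v,v')\le r_0$. This has three consequences.
\begin{itemize}
\item The restriction $d\le1$ in the norm may be replaced by $d\le r_0$.
\item Bounded Lipschitz functions are multipliers on $\cE$.
\item Composition with a change of variables is bounded on $\cE$ if the change is bi-Lipschitz for $d$, has constant Jacobian, and preserves $\jv$ up to constants.
\end{itemize}
Bounded Lipschitz functions are also multipliers in cases (a) and (c). In particular, so are $w_n^{\pm1}$.

On compact sets the three norms are those of $L^2$, $H^s$ and $H^1$. Truncation and mollification show that $C_c^\infty$ is dense in $\cE$, and \textbf{H1} follows from \eqref{known}. The same procedure approximates any $\chi\in\cD$ weakly in $\cE$, with $B\chi$ approximated weakly in $\cE'$. Hence every distributional solution in $\cX$ is a solution in our sense.

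\paragraph{The operator $W$.}
In case (a), take $W=\operatorname{sgn}t$. In the other two cases, put $Uf(t,v_\perp)=2f(2t,v_\perp)$. This operator is unitary on $\fb$ and commutes with $\operatorname{sgn}t$. Take $\zeta=\zeta(t)\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta(0)=1$, and set
\[
K=1-\tfrac25\,\zeta(U+U^{-1})\zeta,\qquad W=(\operatorname{sgn}t)K .
\]
On $\fb$, the operator $K$ is bounded and self-adjoint, and $K\ge1/5$. So for \textbf{H2} it remains only to bound $W$ on $\cE$.

In a strip $|t|\le C$ we have
\begin{gather*}
d(v,v')\simeq|t-t'|+|v_\perp-v_\perp'|+\big||v_\perp|^2-|v'_\perp|^2\big|,\\
|\nabla f|^2+|v\wedge\nabla f|^2\simeq|\nabla_\perp f|^2+\langle v_\perp\rangle^2|\partial_tf|^2+|v_2\partial_3f-v_3\partial_2f|^2 .
\end{gather*}
Dilations in $t$ preserve these expressions up to constants. Hence $K$ is bounded on $\cE$. Suppressing $v_\perp$, we have
\[
Kf(t)=f(t)-\tfrac45\zeta(t)\zeta(2t)f(2t)-\tfrac15\zeta(t)\zeta(t/2)f(t/2),
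\]
and so
\begin{equation}\label{K}
|Kf(t)|\le|f(t)-f(2t)|+|f(t)-f(t/2)|+C|tf(t)| .
\end{equation}
For $f\in C_c^\infty$, the function $Kf$ therefore vanishes on $t=0$. In case (c) this gives $\|Wf\|=\|Kf\|$, and density finishes the proof.

In case (b), we must also estimate the pairs $v,v'$ with $tt'<0$ and $d(v,v')\le1$. For them $d(v,v')\ge\max(|t|,|t'|)$. By \eqref{ball}, their contribution to $\|Wf\|^2$ is at most
\[
C\int_{|t|\le1}\jv^a|t|^{-2s}|Kf|^2\,dv .
\]
Let $\hat v$ be obtained from $v$ by doubling or halving $t$, so that $d(v,\hat v)\le C|t|$. Average the inequality
\[
|f(v)-f(\hat v)|^2\le2|f(v)-f(v')|^2+2|f(\hat v)-f(v')|^2
\]
over $\{v':d(v,v')\le|t|\}$. By \eqref{ball},
\[
\frac{|f(v)-f(\hat v)|^2}{|t|^{2s}}\le C\big(G(v)+G(\hat v)\big),\qquad
G(v)=\int_{d(v,v')\le C}\frac{(f(v')-f(v))^2}{d(v,v')^{3+2s}}\langle v'\rangle\,dv'.
\]
Together with \eqref{K}, this bounds the contribution by $C\|f\|^2$.

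\paragraph{The weights.}
Put $E=|v+ue_1|^2$, which is a collision invariant. Then $\Phi=\log w_n$ is a bounded function of $E$ with Lipschitz constant at most $q$. We claim that, for small $q$,
\begin{equation}\label{agmon}
|\cQ(e^{-\Phi}f,e^\Phi g)-\cQ(f,g)|\le Cq\|f\|\|g\| .
\end{equation}
In all three cases, up to a positive constant,
\[
\cQ(f,g)=\int(\mathsf Df+\mathsf D_*f)\cdot(\mathsf Dg+\mathsf D_*g)\,d\mathfrak m .
\]
Here $\mathsf D_*$ is obtained from $\mathsf D$ by exchanging the two particles, and $\mathfrak m$ is invariant under this exchange. For the Boltzmann operator, with primes denoting post-collisional values,
\[
\mathsf Df=\sqrt{\mu_*'}\,f'-\sqrt{\mu_*}\,f,\qquad d\mathfrak m=\mathcal B\,dv\,dv_*\,d\sigma .
\]
For the Landau operator,
\[
\mathsf Df=\sqrt{\mu_*}\,(v-v_*)\wedge(\nabla f+vf/2),\qquad d\mathfrak m=|v-v_*|^\gamma\,dv\,dv_* .
\]
We use the elementary bounds
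\begin{gather}
\int|v-v_*|^p\mu_*^{1/2}\,dv_*\le C\jv^p\qquad(p>-3),\label{el1}\\
\int\mathcal B\min(1,|v-v'|^2)\,d\sigma\le C|v-v_*|^{\gamma+2s}\qquad\text{in case (b)}.\label{el2}
\end{gather}

\emph{Case (a), and the region $|v-v'|>1$ in case (b).} Label the four velocities by $i,j$, and let $\bar\imath$ denote the collision partner of $i$. The difference in \eqref{agmon} is a sum of integrals of
\[
\pm f_ig_j\sqrt{\mu_{\bar\imath}\mu_{\bar\jmath}}\,\big(e^{\Phi_j-\Phi_i}-1\big).
\]
Conservation of $E$ gives $|E_i-E_j|=|E_{\bar\imath}-E_{\bar\jmath}|\le E_{\bar\imath}+E_{\bar\jmath}$. So each integrand is at most $Cq|f_i|\mu_{\bar\imath}^{1/4}|g_j|\mu_{\bar\jmath}^{1/4}$. The Cauchy--Schwarz inequality, the symmetries of $\mathfrak m$, and \eqref{el1}--\eqref{el2} give the bound $Cq\|f\|\|g\|$.

\emph{The region $|v-v'|\le1$ in case (b), and case (c).} Put, respectively,
\[
\mathsf Hg=|g'-g|+|v-v'||g|,\qquad\mathsf Hg=|(v-v_*)\wedge\nabla g|+|v-v_*||g| .
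\]
Then
\begin{equation}\label{DH}
|\mathsf Dg|\le C\mu_*^{2/5}\mathsf Hg,\qquad
\big|e^{\mp\Phi}\mathsf D(e^{\pm\Phi}g)-\mathsf Dg\big|\le Cq\mu_*^{2/5}\mathsf Hg .
\end{equation}
In case (b) this follows from $|v_*-v_*'|=|v-v'|\le1$ and
\[
|\Phi'-\Phi|\le q|E_*'-E_*|\le Cq\langle v_*\rangle|v-v'| .
\]
In case (c) it follows from $(v-v_*)\wedge v=(v-v_*)\wedge v_*$, which also gives $|(v-v_*)\wedge\nabla\Phi|\le Cq\langle v_*\rangle|v-v_*|$.

In the products $\mathsf D\cdot\mathsf D$ and $\mathsf D_*\cdot\mathsf D_*$ the exponential factors cancel. In the mixed products they leave
\[
e^{\pm(\Phi_*-\Phi)}=1+O\big(q(\mu\mu_*)^{-1/10}\big).
\]
By \eqref{DH}, the integrand of the difference in \eqref{agmon} is therefore at most
\[
Cq\big(\mu_*^{1/4}\mathsf Hf+\mu^{1/4}\mathsf H_*f\big)\big(\mu_*^{1/4}\mathsf Hg+\mu^{1/4}\mathsf H_*g\big).
\]
It remains to show that $\int\mu_*^{1/2}(\mathsf Hg)^2\,d\mathfrak m\le C\|g\|^2$ over the region considered. The terms containing $g^2$ are bounded by \eqref{el1}--\eqref{el2}.

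For the gradient term in case (c), use $|(v-v_*)\wedge\nabla g|\le|v\wedge\nabla g|+|v_*||\nabla g|$ where $|v-v_*|\ge1$. Elsewhere, use the integrability of $|v-v_*|^{\gamma+2}$ and the bound $\mu_*^{1/2}\le C\mu^{1/4}$.

For the difference term in case (b), Propositions 2.1 and 2.2 of \cite{AMUXY} give
\[
\int\mu_*(g'-g)^2\,d\mathfrak m\le C\big(\cQ(g)+\|\Pi g\|_{L^2}^2\big),
\]
which is at most $C\|g\|^2$ by \eqref{known}. The kernel $\mathcal B$ is homogeneous, and dilations are bounded on $\cE$. Applying the inequality to $g(\sqrt2\,\cdot)$ therefore replaces $\mu_*$ by $\mu_*^{1/2}$. This completes the proof of \eqref{agmon}.

\paragraph{The remaining assumptions.}
For $\phi\in\cN$ we have $(f|\phi)=(w_n^{-1}f|w_n\phi)$, and $w\phi$ has Gaussian decay. Hence $\|\Pi f\|\le C\|w_n^{-1}f\|$. With \eqref{known} and \eqref{agmon}, this proves \eqref{w1} for small $q$.

Assumption \textbf{H4} and inequality \eqref{w2} hold because $R_0$ is an isometry that commutes with $w_n$.

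For \eqref{w3}, note that $|t|\le C\jv^a\jv^{1-a}$. Where $w\le e^\rho$ we have $\jv^{1-a}\le C\rho^\kappa$. Elsewhere $\jv^{1-a}\le Cw\le Ce^{-\rho}w^2$.

Next, let $\cL\varphi=B\psi$ with $\psi\in\cN$. Applying \eqref{w1} to $w_n\varphi$ gives
\[
c\|w_n\varphi\|^2\le(w_nB\psi|w_n\varphi)+C\|\varphi\|^2 ,
\]
so $w\varphi\in\cE$. Take $q$ so small that the same argument applies with $2q$. Then $\|w^2\varphi\|\le C$. Since $w$ grows faster than any polynomial, \textbf{H3} and \textbf{H6} follow.

Finally, let $\chi(v)=\chi_0(v/V)$, where $\chi_0$ ranges over a fixed subspace of $C_c^\infty(\{v_1>0\})$ of dimension $k^++l+1$. For large $V$ we have $\chi\in\fb_+$ and
\[
|\chi|_B^2\simeq V^4\|\chi_0\|_{L^2}^2,\qquad\|\chi\|^2\le CV^{3+a}\|\chi_0\|_{L^2}^2 .
\]
Moreover, $w\le e^{CV^\beta}$ on the support of $\chi$. This gives \eqref{bump}, with $V=N^{1/\beta}$ if $a<1$ and with a fixed large $V$ if $a\ge1$. \qed

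\end{document}
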